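\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\Oo}{\mathcal O}
\renewcommand{\P}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\DeclareMathOperator{\Ext}{Ext}
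\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\trdeg}{trdeg}

\title[The dimension of the moduli space of reflexive sheaves]{The dimension of the moduli space of rank 2 reflexive sheaves on $\P^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the moduli space $\R(c_1,c_2,c_3)$ of stable rank $2$ reflexive sheaves on $\P^3$ over the whole range of the third Chern class. Outside the known gaps, we prove that its dimension is $\frac34c_2^2-\frac12c_3+\frac34(c_3/c_2)^2$, up to an error that is linear in $c_2$ and uniform in $c_3$. For $c_2\le c_3\le c_2^2-Cc_2^{3/2}$, with $C$ an absolute constant, we compute the dimension exactly. In that range exactly one irreducible component attains it. This component is unirational, and its generic sheaf is a modification of a split bundle along a double plane.
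\end{abstract}

\maketitle

\section{Introduction}

Let $\R(c_1,c_2,c_3)$ be the moduli scheme of stable rank $2$ reflexive sheaves on $\P^3$ with Chern classes $c_i$. It is an open subscheme of the Gieseker--Maruyama scheme $\M(c_1,c_2,c_3)$. After a twist we may take $c_1\in\{-1,0\}$. Nonemptiness then requires $c_2>0$, $c_3\geq0$ and $c_3\equiv c_1c_2\pmod 2$.

Deformation theory shows that every irreducible component of $\R(c_1,c_2,c_3)$ has dimension at least $8c_2-3+2c_1$, but the actual dimension can be much larger. Hartshorne \cite{H1} proved that $c_3\le c_2^2$ if $c_1=-1$ and that $c_3\le c_2^2-c_2+2$ if $c_1=0$. He also showed that $\R(-1,c_2,c_2^2)$ has dimension $c_2^2+3c_2+1$ for $c_2\ge2$. Chang \cite{Ch83} treated the extremal case with $c_1=0$ and found a gap in the values of $c_3$. Mir\'o-Roig found a series of further gaps \cite{MR85}, and for $c_1=-1$ she described the moduli spaces at their endpoints \cite{MR87}. At the opposite end of the range, Hartshorne \cite{H3} studied the vector bundles of maximal spectrum, which depend on about $\frac34c_2^2$ parameters. Chang \cite{Ch84} described the spaces with small $c_2$, and Kleppe \cite{Kl} computed local dimensions under hypotheses on the deficiency module. For the compactification $\M(c_1,c_2,c_3)$, the maximal value of $c_3$ was settled by Schmidt \cite{Sch}. Almeida, Jardim and Oliveira \cite{AJO} recently settled the next value for $c_1=-1$, and their paper is the starting point of this one.

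These results concern special Chern classes or special sheaves. The lack of a general result on the dimension of $\R(c_1,c_2,c_3)$ was already pointed out in \cite{MR87}, and our aim is to supply one. Given Chern classes as above, there are unique integers $m\ge-1$ and $j$ with
\begin{equation}\label{eq:mj}
c_3=mc_2+2j,\qquad 0\le j<c_2,\qquad m\equiv c_1+c_2+1\pmod2 .
\end{equation}
We set
\begin{equation}\label{eq:bD}
b\coloneqq\frac{c_2-c_1+1-m}{2},\qquad
D\coloneqq\frac{3c_2^2+14c_2+3m^2-2m+15+7c_1}{4}-\frac{c_3}{2}.
\end{equation}

\begin{maintheorem}
There is an absolute constant $C$ with the following properties. Let $c_1\in\{-1,0\}$, $c_2\ge C$, $c_3\ge0$ and $c_3\equiv c_1c_2\pmod2$.
\begin{enumerate}
\item[(a)] If $b\ge1$ and $j\le b(b+c_1)$, then $\R(c_1,c_2,c_3)$ is nonempty and
\[
\left|\,\dim\R(c_1,c_2,c_3)-\left(\frac34c_2^2-\frac12c_3+\frac{3c_3^2}{4c_2^2}\right)\right|\le Cc_2 .
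\]
\item[(b)] If $c_2\le c_3\le c_2^2-Cc_2^{3/2}$, then $\dim\R(c_1,c_2,c_3)=D$.
\item[(c)] In the range of item (b), exactly one irreducible component has dimension $D$. It is unirational. Its generic sheaf contains $\Oo_{\P^3}(-1)\oplus\Oo_{\P^3}(c_1-1)$, and the quotient is a sheaf on a double plane.
\end{enumerate}
\end{maintheorem}

The hypothesis in item (a) removes only the values of $c_3$ that lie above Hartshorne's bound or in the gaps of Chang and Mir\'o-Roig. The proportion of values of $c_3$ covered by items (b) and (c) tends to $1$ as $c_2\to\infty$. The dimension is not monotone in $c_3$. To leading order it equals $\frac34c_2^2$ at $c_3=0$, falls to $\frac23c_2^2$ at $c_3=\frac13c_2^2$, and rises to $c_2^2$ at the maximal $c_3$.

We do not compute $C$, and outside the range of item (b) we obtain only the estimate of item (a). Some restriction in item (b) is necessary, since $\dim\R(-1,c_2,c_2^2)=D-1$.

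The main difficulty is the upper bound, which must cover components about which nothing is known. We apply Bogomolov's inequality to a self-extension of the sheaf, in the manner of Reider \cite{Re}. This shows that a sheaf with many deformations is very unstable on a surface of bounded degree. We then iterate Hartshorne's reduction step \cite[Section 9]{H1}, along surfaces of arbitrary degree, and count parameters. In a component of maximal dimension, two steps along a single plane must account for almost all of $c_2$. A finer count, based on Gotzmann's description \cite{Go} of the Hilbert function strata of points in the plane, shows that these two steps end at a split bundle. For $c_3=0$ the resulting construction gives the bundles of maximal spectrum of \cite{H3}. It is the analogue for sheaves of the description of curves in a double plane by Hartshorne and Schlesinger \cite{HS}.

Section \ref{sec:prelim} contains the preliminaries on reflexive sheaves, reduction steps and points in the plane. In Section \ref{sec:many} we bound the number of moduli of a sheaf in terms of its most unstable plane. Section \ref{sec:double} constructs the large families and compares them with all other sheaves that admit two reductions along a plane. The Main Theorem is proved in Section \ref{sec:proof}.

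\vspace{.4cm}
\noindent\textbf{Notation}:
The ground field is $\mathbb C$. The letters $\E$ and $\F$, with or without decorations, always denote rank $2$ reflexive sheaves on $\P^3$. We write $\ell$ for length, $t_+\coloneqq\max\{t,0\}$, and $N(t)\coloneqq\binom{t+2}{2}$. For a finite subscheme $Z$ of a plane $H$, the symbol $\I_Z$ denotes its ideal sheaf in $H$. We set $\ext^i=\dim\Ext^i$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Reflexive sheaves}

For a torsion-free sheaf of rank $2$ we set
\[
\mu\coloneqq\frac{c_1}{2},\qquad \Delta\coloneqq c_2-\frac{c_1^2}{4}=\mu^2-\ch_2 .
\]
Let $\iota(\F)$ be the least nonnegative number such that $H^0(\F(-t))=0$ for all integers $t>\mu(\F)+\iota(\F)$. Both $\Delta$ and $\iota$ are invariant under twisting. A sheaf with $c_1\in\{-1,0\}$ is stable if and only if it has no sections.

\begin{theorem}\label{thm:basic}
Let $\F$ have Chern classes $c_i$.
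\begin{enumerate}
\item[(a)] We have $\Delta(\F)\ge-\iota(\F)^2$, and the same holds for rank $2$ bundles on $\P^2$. In particular, if $c_1\le0$ and $H^0(\F(-1))=0$, then $c_2\ge0$.
\item[(b)] We have $c_3=\ell(\mathcal Ext^1(\F,\Oo_{\P^3}))$. If $c_1\in\{-1,0\}$ and $H^0(\F(-1))=0$, then $c_3\le c_2^2+2c_2$, and $c_2=0$ only for $\F\simeq\Oo_{\P^3}\oplus\Oo_{\P^3}(c_1)$.
\item[(c)] If $c_1\in\{-1,0\}$ and $c_2\ge0$, then $H^0(\F(t))\ne0$ for all $t\ge\sqrt{3c_2+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The formula for $c_3$ is \cite[Proposition 2.6]{H1}. For stable sheaves, the remaining claims in (a) and (b) follow from Bogomolov's inequality and \cite[Corollary 3.3 and Theorem 8.2]{H1}. Otherwise $\F(-\mu-\iota)$ has a section whose zero scheme is empty or a curve, of degree $\Delta+\iota^2$. The claims then follow from \cite[Theorem 4.1]{H1} and the bound $\binom{d-1}{2}$ for the genus of a curve of degree $d$. Item (c) is a weak form of \cite[Theorem 0.1]{H2}.
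\end{proof}

Our counts pass through unstable sheaves, so we measure parameters by transcendence degree.

\begin{definition}
The \emph{number of moduli} $\tau(\F)$ is the least transcendence degree over $\mathbb Q$ of an algebraically closed subfield of $\mathbb C$ over which $\F$ can be defined.
\end{definition}

\begin{lemma}\label{lem:tau}
We have $\tau(\F)\le\ext^1(\F,\F)$. If $\F$ is stable, then $\tau(\F)$ is the dimension of the smallest closed subset of $\R(c_1,c_2,c_3)$ that is defined over $\Qb$ and contains $[\F]$. In particular, $\dim\R(c_1,c_2,c_3)$ is the maximum of $\tau$ on this space.
\end{lemma}

\begin{proof}
For $t\gg0$, a basis of $H^0(\F(t))$ determines a point of a Quot scheme defined over $\mathbb Q$. Let $\Omega$ be its orbit under change of basis. The tangent space to the Quot scheme at this point has dimension $\dim\Omega+\ext^1(\F,\F)$. Take an irreducible component containing $\Omega$ and cut it with $\dim\Omega$ general hyperplanes, which may be chosen over $\Qb$. The result is defined over $\Qb$, meets $\Omega$, and has dimension at most $\ext^1(\F,\F)$. This proves the first claim.

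The other claims hold because the moduli scheme is defined over $\Qb$, and its points over an algebraically closed field are the classes of stable sheaves over that field.
\end{proof}

\subsection{Reduction steps}

Let $S\subset\P^3$ be an integral surface of degree $e$. We define the slope of a torsion-free $\Oo_S$-module $\B$ of rank $r$ by
\[
\chi(\B(t))=r\,\chi(\Oo_S(t))+re\,\mu(\B)\,t+\text{constant}.
\]
Thus $\mu(\Oo_S(t))=t$, and $\F|_S$ is torsion-free of slope $\mu(\F)$.

\begin{definition}
An \emph{$S$-quotient} of $\F$ is a quotient $\Q$ that is a torsion-free $\Oo_S$-module of rank $1$. Its \emph{order} is $\rho=\mu(\F)-\mu(\Q)$. The reflexive sheaf $\F'=\ker(\F\to\Q)$ is the corresponding \emph{reduction} of $\F$. We write $\rho_S(\F)$ for the largest order of an $S$-quotient of $\F$.
\end{definition}

The sheaf $\K=\ker(\F|_S\to\Q)$ has slope $\mu(\F)+\rho$, and there is an exact sequence
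\begin{equation}\label{eq:inverse}
0\longrightarrow\Q(-e)\longrightarrow\F'|_S\longrightarrow\K\longrightarrow0 .
\end{equation}
We call $\K$ the \emph{inverse quotient} of $\F'$, since the corresponding reduction is $\F(-e)$. In particular, $\F$ is determined by $\F'$ and the saturated subsheaf $\Q(-e)\subset\F'|_S$.

\begin{lemma}\label{lem:red}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] We have $\mu(\F')=\mu(\F)-e/2$, $\iota(\F')\le\iota(\F)+e/2$, and $\Delta(\F')=\Delta(\F)-e\rho-e^2/4$.
\item[(b)] We have $e\,\rho_S(\F)\le\Delta(\F)+(\iota(\F)+e/2)^2$ and $\rho_S(\F)\ge-O\bigl(\sqrt{|\Delta(\F)|+1}\bigr)$, with an absolute implied constant.
\item[(c)] The inverse quotient has order $-\rho-e/2$. Every other $S$-quotient of $\F'$ has order at most $\rho+e/2$. If $S'\neq S$, then $\rho_{S'}(\F')\le\rho_{S'}(\F)+e/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
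Item (a) follows from $\F'\subset\F$, $\ch_1(\Q)=e$ and $\ch_2(\Q)=e\mu(\Q)-e^2/2$. Together with Theorem \ref{thm:basic}(a), it gives the first inequality in (b). Orders lie in $\frac1{2e}\mathbb Z$, so the largest one exists. For the second inequality, take a nonzero map $\Oo_{\P^3}(t)\to\F$ with $t$ maximal. It does not vanish along $S$, so $\rho_S(\F)\ge t-\mu(\F)$, and we apply Theorem \ref{thm:basic}(c).

By \eqref{eq:inverse}, a saturated rank $1$ subsheaf of $\F'|_S$ either equals $\Q(-e)$ or injects into $\K$. For $S'\ne S$, the map $\F'|_{S'}\to\F|_{S'}$ is injective. Comparing slopes proves (c).
\end{proof}

When $S=H$ is a plane, we have $\Q=\I_Z(-p)$ for a finite scheme $Z\subset H$, and $\rho=p+c_1/2$. A computation of Chern characters gives
\begin{equation}\label{eq:chern}
c_2(\F')=c_2-c_1-p,\qquad c_3=c_3(\F')+c_2+p(p+c_1)-2\ell(Z),
\end{equation}
where $c_i=c_i(\F)$; see \cite[Proposition 9.1]{H1}. Set
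\begin{equation}\label{eq:hull}
\G'\coloneqq(\F'|_H)^{\vee\vee},\qquad \T\coloneqq\G'/(\F'|_H).
\end{equation}
The inclusion $\Q(-1)\subset\F'|_H$ extends to a section $\sigma\in H^0(\G'(p+1))$ with finitely many zeros. Since $\Q(-1)$ is saturated, the class of $\sigma$ generates a submodule of $\T$ isomorphic to $\Oo_Z$. Moreover, $\T$ has the same length as $\mathcal Ext^1(\F',\Oo_{\P^3})\otimes\Oo_H$. Hence
\begin{equation}\label{eq:lengths}
\ell(Z)\le\ell(\T)\le c_3(\F'),\qquad c_2(\G')=c_2(\F')-\ell(\T).
\end{equation}

\subsection{Points in the plane}

\begin{lemma}\label{lem:points}
Let $a_1,a_2\ge1$. Consider the set of triples $(f_1,f_2,Z)$, where $f_1,f_2$ are coprime forms on $\P^2$ of degrees $a_1,a_2$ and $Z$ is a subscheme of $V(f_1,f_2)$. This set has dimension $N(a_1)+N(a_2)$. The subset where $V(f_1,f_2)$ is not reduced has smaller dimension.
\end{lemma}

\begin{proof}
The finite subschemes of $\P^2$ with a given Hilbert function form an irreducible variety \cite{Go}. This variety contains a reduced scheme \cite{GMR}, so its general member is reduced. The triples lying over it form an open subset $U$ of a vector bundle. A finite scheme has only finitely many reduced subschemes, so the projection from $U$ to the space of pairs $(f_1,f_2)$ is generically finite onto its image. Thus $\dim U\le N(a_1)+N(a_2)$. If equality holds, the projection is dominant, and $V(f_1,f_2)$ is reduced on a dense open subset of $U$.
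\end{proof}

We need a version of this count for sections of a bundle that need not split.

\begin{lemma}\label{lem:plane}
Let $\G$ be a vector bundle on $\P^2$ with an exact sequence
\[
0\longrightarrow\Oo_{\P^2}(d_2)\longrightarrow\G\longrightarrow\I_Y(d_1)\longrightarrow0 ,
\]
where $Y$ is finite and lies on a curve of degree $e$. Assume $1\le e<d_1$ and $d_2\ge1$, and fix $t\ge d_1+d_2-1$ and $z\ge0$. Let $\Sigma$ be the set of pairs $(s,g)\in H^0(\G)\times H^0(\Oo_{\P^2}(t))$ such that the zero scheme $W$ of $s$ is finite and $\ell(g\Oo_W)\le z$. Then
\[
\dim\Sigma\le N(d_1)+N(d_2+e)+N(t)-d_1d_2+z+\binom e2 .
\]
\end{lemma}

\begin{proof}
Put $d=d_1+d_2$. Let $s_1\in H^0(\G(-d_2))$ be the given section, and lift an equation $\delta$ of the curve to $s_2\in H^0(\G(e-d_1))$. Let $(s,g)\in\Sigma$. Both twists are negative and $s$ has finitely many zeros, so $s\wedge s_i\ne0$. Write $s\wedge s_i=hf_i$ with $f_1,f_2$ coprime. By Cramer's rule, $\delta s=\pm h(f_2s_1-f_1s_2)$. Hence $h$ divides $\delta$, and $s$ is determined by $(h,f_1,f_2)$. Up to scalars there are finitely many choices of $h$. We fix one, of degree $\eta\le e$.

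Let $Z=V(f_1,f_2,g)$, $W_g=W\cap V(g)$ and $W_h=W\cap V(h)$. Since $h\I_Z\subset\I_{W_g}$ and $\ell(W)=d_1d_2+\ell(Y)$, we have
\[
\ell(Z)\ge\ell(W_g)-\ell(W_h)\ge d_1d_2+\ell(Y)-z-\ell(W_h).
\]
The Koszul sequence of $s$ gives
\[
h^1(\I_{W_h}(d))\le h^1(\I_W(d))=h^1(\G)\le h^1(\I_Y(d_1))\le\ell(Y).
\]
As $h$ vanishes on $W_h$, it follows that $\ell(W_h)\le N(d)-N(d-\eta)+\ell(Y)$. Therefore
\[
\ell(Z)\ge d_1d_2-z-N(d)+N(d-\eta).
\]

By Lemma \ref{lem:points}, the triple $(f_1,f_2,Z)$ depends on at most $N(d_1-\eta)+N(d_2+e-\eta)$ parameters. Given the triple, $g$ lies in $H^0(\I_Z(t))$. The Koszul sequence of $(f_1,f_2)$ gives
\[
h^1(\I_Z(t))\le h^1(\I_{V(f_1,f_2)}(t))\le h^0(\Oo_{\P^2}(e-2))=\binom e2,
\]
so $h^0(\I_Z(t))\le N(t)-\ell(Z)+\binom e2$. The lemma follows by adding these counts, because
\begin{align*}
N(d_1)+N(d_2+e)-N(d_1-\eta)-N(d_2+e-\eta)&=\eta(d+e+3-\eta)\\
&\ge N(d)-N(d-\eta).\qedhere
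\end{align*}
\end{proof}

\section{Sheaves with many moduli}\label{sec:many}

\subsection{Existence of an unstable surface}

We first show that a sheaf whose tangent space has dimension of order $c_2^2$ has a quotient of large order on a surface of bounded degree.

\begin{proposition}\label{prop:reider}
Fix $0<\epsilon<1$ and $\iota_0\ge0$. The following holds for all sufficiently large $n$. Suppose that $\iota(\F)\le\iota_0$, $\Delta(\F)\le n$, and $\rho_S(\F)\le\epsilon n$ for every integral surface $S$ of degree at most $1/\epsilon$. Then $\ext^1(\F,\F)\le17\epsilon n^2$.
\end{proposition}

\begin{proof}
Implied constants depend only on $\epsilon$ and $\iota_0$. Write $\Delta=\Delta(\F)$ and $k=\lceil4\epsilon n\rceil$. We claim that $\Ext^1(\F,\F(-k))=0$. Suppose instead that there is a nonsplit extension
\[
0\longrightarrow\F(-k)\longrightarrow\G\longrightarrow\F\longrightarrow0 .
\]
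The sheaf $\G$ is reflexive of rank $4$. Write its Harder--Narasimhan slopes, repeated according to rank, as $\mu(\F)+\nu_i$ for $1\le i\le4$. Then $-k-\iota_0\le\nu_i\le\iota_0$ and $\sum\nu_i=-2k$. Bogomolov's inequality \cite[Theorem 7.3.1]{HL}, applied to each graded piece, gives $k^2-2\Delta\le\frac12\sum\nu_i^2$. Consequently
\[
\sum_i(\iota_0-\nu_i)(\nu_i+k+\iota_0)\le4\iota_0(k+\iota_0)+4\Delta=O(k).
\]
In each term the two factors are nonnegative and add up to at least $k$. So each $\nu_i$ is within $O(1)$ of $0$ or of $-k$, and there are two of each kind.

The filtration therefore contains a reflexive subsheaf $\G_1$ of rank $2$ and slope $\mu(\F)+O(1)$. If $\G_1\cap\F(-k)$ were nonzero, this slope would be at most $\mu(\F)-k/2+\iota_0$. Thus $\G_1$ injects into $\F$. Put $e=c_1(\F)-c_1(\G_1)=O(1)$. We have $e\ge1$, since otherwise $\G_1\simeq\F$ would split the extension.

The quotient $\G_2=\G/\G_1$ is torsion-free and contains $\F(-k)$. Since $\F^\vee$ is a twist of $\F$, a twist of $\G_2^\vee$ is also a subsheaf of $\F$ with first Chern class $c_1(\F)-e$. Additivity of $\ch_2$ gives
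\[
\Delta(\G_1)+\Delta(\G_2^\vee)\le\Delta(\G_1)+\Delta(\G_2)=2\Delta-ke+e^2/2 .
\]
The left side is at least $-O(1)$ by Theorem \ref{thm:basic}(a), so $e\le1/\epsilon$ for large $n$. One of these two sheaves gives a reflexive subsheaf $\E\subset\F$ with
\begin{equation}\label{eq:drop}
c_1(\E)=c_1(\F)-e,\qquad\Delta(\E)\le\Delta-2e\epsilon n+O(1).
\end{equation}

If the inclusion $\E\to\F$ vanishes along a surface, we divide it by the equation of that surface. This twists $\E$ and does not change $\Delta(\E)$. We may thus assume that $\F/\E$ is cyclic at the generic point of each component of its support. Treating these components one at a time, we pass from $\F$ to $\E$ by reductions along surfaces whose degrees add up to at most $e$. By cyclicity, no step uses the inverse quotient of the preceding step. Lemma \ref{lem:red}(c) then shows that every step has order at most $\epsilon n+e/2$. Hence $\Delta(\E)\ge\Delta-e\epsilon n-O(1)$. This contradicts \eqref{eq:drop} and proves the claim.

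Let $H$ be a general plane and $\A=\mathcal End(\F|_H)$. The claim and the restriction sequences give
\[
\ext^1(\F,\F)\le\sum_{t=0}^{k-1}h^1(\A(-t)).
\]
On a general line $L\subset H$, the summands of $\A|_L$ have degree at most $t_0\coloneqq\lfloor2\iota_0\rfloor+1$. This follows from the Grauert--M\"ulich theorem if $\F$ is slope semistable, and from the destabilizing section otherwise. Hence $h^0(\A(-t))$ and $h^2(\A(-t))$ are $O(1)$ for $0\le t\le t_0+1$. Riemann--Roch gives $h^1(\A(-t))=4\Delta+O(1)$ in that range. For $t>t_0$ we have $H^0(\A|_L(-t))=0$, so $h^1(\A(-t-1))\le h^1(\A(-t))$. Thus $\ext^1(\F,\F)\le k(4n+O(1))\le17\epsilon n^2$.
\end{proof}

\subsection{Counting parameters}

\begin{lemma}\label{lem:cost}
Let $\F'$ be the reduction of $\F$ by an $S$-quotient of order $\rho$. Put $e=\deg S$ and $\rho'=\rho_S(\F')$. Then
\[
\tau(\F)\le\tau(\F')+e(\rho^2+\rho'^2)+O(|\rho|+|\rho'|+1),
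\]
where the implied constant depends only on $e$.
\end{lemma}

\begin{proof}
Choose an algebraically closed field of transcendence degree $\tau(\F')+O(1)$ over which $\F'$, $S$ and a resolution $\pi\colon\widetilde S\to S$ are defined. Set $\G=(\pi^*\F')^{\vee\vee}$. A general curve $\Gamma\in|\pi^*\Oo_S(1)|$ is the normalization of a general plane section $\overline\Gamma$ of $S$. By the Kawamata--Viehweg theorem, $\dim\operatorname{Pic}(\widetilde S)\le g(\Gamma)=O(1)$.

A saturated rank $1$ subsheaf $\B\subset\F'|_S$ is determined by its generic fibre. So it corresponds to a saturated invertible subsheaf $\Ll_\B\subset\G$. The sheaf $\B|_{\overline\Gamma}$ is the intersection of $\pi_*(\Ll_\B|_\Gamma)$ with $\F'|_{\overline\Gamma}$. It therefore has colength at most $2p_a(\overline\Gamma)$ in $\pi_*(\Ll_\B|_\Gamma)$, and
\[
\deg(\Ll_\B|_\Gamma)=e\mu(\B)+O(1).
\]
For any line bundle $\Ll$ on $\widetilde S$ with $\deg(\Ll|_\Gamma)=e\lambda$, we have
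\begin{equation}\label{eq:h0}
h^0(\Ll)\le\sum_{t\ge0}h^0(\Ll(-t\Gamma)|_\Gamma)\le\sum_{t\ge0}\bigl(e(\lambda-t)+1\bigr)_+\le\frac e2\lambda^2+O(|\lambda|+1).
\end{equation}

The sheaf $\F$ is determined by the subsheaf $\B=\Q(-e)$ in \eqref{eq:inverse}, which has slope $\mu(\F')-\rho-e/2$. To define $\B$ it suffices to give a point of $\operatorname{Pic}(\widetilde S)$ and a section of $\G\otimes\Ll_\B^{-1}$. Thus
\[
\tau(\F)\le\tau(\F')+h^0(\G\otimes\Ll_\B^{-1})+O(1).
\]
Let $\B'\subset\F'|_S$ be saturated of slope $\mu(\F')+\rho'$. Then $\G/\Ll_{\B'}$ embeds in $\det\G\otimes\Ll_{\B'}^{-1}$. We conclude by applying \eqref{eq:h0} twice, with $\lambda=\rho+\rho'+O(1)$ and $\lambda=\rho-\rho'+O(1)$.
\end{proof}

\begin{theorem}\label{thm:rough}
Fix $\epsilon>0$ and $\iota_0\ge0$. The following holds for all sufficiently large $n$. Suppose that $\iota(\F)\le\iota_0$, $\Delta(\F)\le n$, and $\rho_H(\F)\le a$ for every plane $H$, where $a\ge0$. Then
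\[
\tau(\F)\le\tfrac12n(n+a)+\epsilon n^2\qquad\text{and}\qquad\tau(\F)\le(1+\epsilon)n^2 .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:red}(b) we may assume $a\le n+O(1)$. It suffices to prove the first inequality with $18\epsilon$ in place of $\epsilon$, for $\epsilon<1$.

Put $\F_0=\F$. Suppose there is an integral surface $S_i$ of degree $e_i\le1/\epsilon$ with $\rho_i\coloneqq\rho_{S_i}(\F_i)>\epsilon n$. We then let $\F_{i+1}$ be the reduction by an $S_i$-quotient of that order. Each step lowers $\Delta_i\coloneqq\Delta(\F_i)$ by more than $\epsilon n$ and raises $\iota$ by at most $1/(2\epsilon)$. By Theorem \ref{thm:basic}(a), for large $n$ the process stops after at most $1/\epsilon+1$ steps. The last sheaf has at most $17\epsilon n^2$ moduli, by Proposition \ref{prop:reider} and Lemma \ref{lem:tau}.

We have $\Delta_{i+1}=\Delta_i-e_i\rho_i+O(1)\ge-O(1)$. Put $\rho_i'=\rho_{S_i}(\F_{i+1})$. If $\rho_i'\ge0$, Lemma \ref{lem:red} gives $\rho'_i\le\rho_i+O(1)$ and $e_i\rho_i'\le\Delta_{i+1}+O(1)$. If $\rho_i'<0$, it gives $\rho_i'^2=O(n)$. In both cases $e_i\rho_i'^2\le\rho_i\Delta_{i+1}+O(n)$, so Lemma \ref{lem:cost} yields
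\[
\tau(\F_i)-\tau(\F_{i+1})\le\rho_i\Delta_i+O(n).
\]
Up to an error $O(n)$, we have
\[
\rho_i\Delta_i\le
\begin{cases}
\frac12(\Delta_i^2-\Delta_{i+1}^2)+\frac12\rho_i^2,&\text{if }e_i=1,\\[2pt]
\frac12(\Delta_i^2-\Delta_{i+1}^2),&\text{if }e_i\ge2.
\end{cases}
\]
When $e_i=1$, Lemma \ref{lem:red}(c) gives $\rho_i\le a+O(1)$. Also $\sum\rho_i\le n+O(1)$. Summing over $i$, we obtain $\tau(\F)\le\frac12n^2+\frac12an+17\epsilon n^2+O(n)$.
\end{proof}

\section{Two reductions along a plane}\label{sec:double}

From now on $c_1\in\{-1,0\}$, and we write $n$ for $c_2$. Put
\[
\Phi_n(m)\coloneqq\tfrac14\,(3n^2+14n+3m^2-2m+15+7c_1),
\]
so that $D=\Phi_n(m)-c_3/2$. The polynomial $3m^2-2m$ is nonnegative on $\mathbb Z$ and strictly increasing on $\mathbb Z_{\ge0}$. If $n=p+q+c_1$ and $m'=p-q+1$, direct expansion gives
\begin{equation}\label{eq:Phi}
\Phi_n(m')=N(n)+N(m')+N(q)+N(q+c_1)+\tfrac12m'n-2+2c_1 .
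\end{equation}

\subsection{Construction of large families}\label{sec:construction}

Let $\E$ satisfy $c_1(\E)=c_1$, $c_2(\E)=w$ and $H^0(\E(-1))=0$, and assume that $\E$ is locally free along a plane $H$. Fix $q\ge1$ and $p\ge\max\{1,q-1\}$. Choose $s\in H^0(\E(q))$ whose restriction to $H$ has finite zero scheme $W$. The kernel $\F'$ of
\[
s\wedge\colon\E\longrightarrow\I_W(q+c_1)
\]
contains $\E(-1)$, with quotient $\Oo_H(-q)$. The section $s$ of $\F'(q)$ splits the sequence \eqref{eq:inverse}, so
\[
\F'|_H\simeq\I_W(q+c_1-1)\oplus\Oo_H(-q).
\]
Next choose coprime forms $g,g'$ on $H$, of degrees $p+q+c_1$ and $p-q+1$. The pair $\sigma=(g,g')$ defines a saturated subsheaf $\I_Z(-p-1)\subset\F'|_H$, with $\ell(Z)=\ell(g\Oo_W)$. Let $\F(-1)$ be its preimage in $\F'$. Then
\[
\E(-1)\subset\F'\subset\F,\qquad\F/\F'\simeq\I_Z(-p).
\]
The sheaf $\F$ is reflexive, has first Chern class $c_1$, and has no sections, so it is stable. Put $j'=\ell(W\cap V(g))$. Since $\ell(W)=q(q+c_1)+w$, the formulas \eqref{eq:chern} give
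\begin{equation}\label{eq:constructed}
c_2(\F)=p+q+c_1+w,\qquad c_3(\F)=c_3(\E)+(p-q+1)(p+q+c_1)+2j'.
\end{equation}

Fix $\E,p,q,j'$. The subsheaves $\F(-1)\subset\E$ obtained in this way form a constructible subset $P$ of a Quot scheme. Such a subsheaf determines $H$, and it determines $s|_H$ and $\sigma$ up to scalars. So $\dim P$ is found by counting these data. When $\E=\Oo_{\P^3}\oplus\Oo_{\P^3}(c_1)$, we write $\D(p,q,j')$ for the image of $P$ in the moduli space. It is defined over $\Qb$.

\begin{proposition}\label{prop:family}
Let $p,q$ be as above and $0\le j'\le q(q+c_1)$. Put $n=p+q+c_1$, $m'=p-q+1$ and $c_3=m'n+2j'$. Then $\D(p,q,j')\subset\R(c_1,n,c_3)$ is nonempty, and
\[
\dim\D(p,q,j')\ge\Phi_n(m')-c_3/2-O(1).
\]
If $p,q\ge3$, then its dimension equals $\Phi_n(m')-c_3/2$, and its closure has exactly one irreducible component of this dimension. That component is unirational if $j'\le N(q+c_1)-2$.
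\end{proposition}

\begin{proof}
Here $s|_H=(f_1,f_2)$, and $W$ is a complete intersection of type $(q,q+c_1)$, empty if $q+c_1=0$. Since $n\ge2q+c_1-1$, every subscheme of $W$ imposes independent conditions on forms of degree $n$. Once $W'=W\cap V(g)$ is given, $g$ therefore varies in a space of dimension $N(n)-j'$. If $W$ is reduced, every subset $W'$ of $j'$ points occurs. By Lemma \ref{lem:points},
\[
\dim P=3+\bigl(N(q)+N(q+c_1)-1\bigr)+\bigl(N(n)+N(m')-j'-1\bigr),
\]
and the locus where $W$ is not reduced has smaller dimension. By \eqref{eq:Phi}, this number equals $\Phi_n(m')-c_3/2+(3-2c_1)$.

The monodromy group of the points of a general $W$ is the full symmetric group \cite[Chapter III, \S1]{ACGH}. Hence the data with $W$ reduced form an irreducible family. If $j'\le N(q+c_1)-2$, the same fact shows that a general $W'$ imposes independent conditions in degree $q+c_1$. The family is then dominated by a vector bundle over an open set of the variety of planes with $j'$ marked points, so it is unirational.

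It remains to find the fibres of $P\to\D(p,q,j')$. A point of the fibre over $[\F]$ is determined by a homomorphism $\E(-1)\to\F$. The sheaf $\E(1)$ is globally generated and $h^0(\F(2))\le h^0(\E(1))+6$, so the fibres have bounded dimension. If $p,q\ge3$, then $\E(1)$ is the subsheaf of $\F(2)$ generated by its global sections. The fibres are then the orbits of $\Aut(\E)/\mathbb C^*$. This group has dimension $3-2c_1$, and it acts freely because $\F$ is simple.
\end{proof}

The case $m=-1$ of \eqref{eq:mj} requires a nonsplit $\E$.

\begin{lemma}\label{lem:minusone}
If $m=-1$ and $n$ is large, then $\dim\R(c_1,n,c_3)\ge\frac34n^2-O(n)$.
\end{lemma}

\begin{proof}
Here $0\le c_3<n$ and $n\equiv c_3\equiv c_1\pmod2$. If $c_1=0$, let $\E$ be a null correlation bundle. If $c_1=-1$, let $\E$ be the cokernel of a general map $\Oo_{\P^3}(-2)\to\Oo_{\P^3}(-1)^{\oplus3}$. Then $w=1$, $c_3(\E)=-c_1$, and $\E(1)$ is globally generated. Take
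\[
q=\frac{n-c_1}{2},\qquad p=q-1,\qquad j'=\frac{c_3+c_1}{2}.
\]
By \eqref{eq:constructed}, these choices give the required Chern classes.

Fix a general plane $H$. For large $q$, a general section of $\E|_H(q)$ lifts to $\P^3$ and has reduced zero scheme $W$. Moreover $H^1(\I_W(n-1))=H^1(\E|_H(q-1))=0$. Thus
\[
\dim P\ge h^0(\E|_H(q))+N(n-1)-j'-1=\tfrac34n^2+O(n).
\]
As in the preceding proof, the map to the moduli space has fibres of bounded dimension.
\end{proof}

\subsection{Invariants of a double reduction}\label{sec:invariants}

Now let $[\F]\in\R(c_1,n,c_3)$ be arbitrary, with $m,b,D$ as in \eqref{eq:mj} and \eqref{eq:bD}. Let $\I_Z(-p)$ be an $H$-quotient of $\F$ with $p\ge1$, and let $\F'$ be the reduction. Choose an $H$-quotient $\I_{Z'}(-q)$ of $\F'$ of the largest order, and write $\E(-1)$ for its kernel. Then $c_1(\E)=c_1$ and $H^0(\E(-1))=0$. Using \eqref{eq:chern}, we put
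\[
r\coloneqq c_2(\F')=n-c_1-p,\qquad w\coloneqq c_2(\E)=r-q,\qquad m_\F\coloneqq p-r+1 .
\]
By Theorem \ref{thm:basic}(a) we have $w\ge0$. We also have $r\ge1$, because $\F'$ is slope semistable with $c_1(\F')\ne0$.

\begin{lemma}\label{lem:invariants}
\begin{enumerate}
\item[(a)] We have $m_\F\le m$, or equivalently $r\ge b$.
\item[(b)] We have $q\le p+1$, or equivalently $m_\F\ge-w$.
\item[(c)] If $w=0$, then $[\F]\in\D(p,q,j')$, where $c_3=m_\F n+2j'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\G'$ be as in \eqref{eq:hull}. We have $c_2(\F'(p+1))=n+p(p+c_1)$, so \eqref{eq:chern} and \eqref{eq:lengths} give $c_3\ge c_2(\G'(p+1))$. Moreover
\[
\iota(\G')=\Bigl(q+\frac{c_1-1}{2}\Bigr)_+\le r+\frac{c_1-1}{2}.
\]
By Theorem \ref{thm:basic}(a),
\[
c_3\ge\Bigl(p+\frac{c_1+1}{2}\Bigr)^2-\Bigl(r+\frac{c_1-1}{2}\Bigr)^2=m_\F\,n .
\]
Since $m_\F=n-c_1+1-2r$ has the same parity as $m$, item (a) follows. Item (b) follows from Lemma \ref{lem:red}(c). If $w=0$, then $q=r\ge1$ and $\E$ splits by Theorem \ref{thm:basic}(b). Undoing the two reductions is then exactly the construction of Subsection \ref{sec:construction}.
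\end{proof}

\subsection{The case of a nonsplit second reduction}

The next estimate is where $c_3$ enters the count of parameters.

\begin{proposition}\label{prop:nonsplit}
There is an absolute constant $q_0$ with the following property. In the notation of Subsection \ref{sec:invariants}, if $q\ge q_0$ and $1\le w\le q/4$, then $\tau(\F)<D$.
\end{proposition}

\begin{proof}
We first describe $\G''=(\E|_H)^{\vee\vee}$. A line subbundle of maximal degree $c$ gives a sequence
\[
0\longrightarrow\Oo_H(c)\longrightarrow\G''\longrightarrow\I_Y(c_1-c)\longrightarrow0,\qquad\ell(Y)\le w+c(c-c_1).
\]
We claim that
\begin{equation}\label{eq:cY}
|c|\le w,\qquad\ell(Y)\le w^2+2w .
\end{equation}
The corresponding reduction of $\E$ has second Chern class $w-c$, which is nonnegative by Theorem \ref{thm:basic}(a). This proves \eqref{eq:cY} when $c\ge0$. If $c=-t<0$, then $\G''(t-1)$ has $h^0=h^2=0$, and Riemann--Roch gives $t(t+1+c_1)\le c_2(\G'')\le w$. This proves \eqref{eq:cY} in the remaining case.

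Let $e$ be the least nonnegative integer with $N(e)>w^2+2w$. Then $Y$ lies on a curve of degree $e$, and
\begin{equation}\label{eq:e}
1\le e\le2w,\qquad e\le\sqrt2\,(w+1).
\end{equation}
Put $z=\ell(Z)$. We apply Lemma \ref{lem:plane} to $\G''(q)$, with
\[
d_1=q+c_1-c,\qquad d_2=q+c,\qquad t=p+q+c_1=n-w .
\]
For $q\ge5$ its hypotheses follow from $w\le q/4$ and Lemma \ref{lem:invariants}(b). Let $\Sigma$ be the set defined there.

Next we count parameters. Let $\Bbbk$ be an algebraically closed field, of transcendence degree at most $\tau(\E)+3$, over which $\E$ and $H$ are defined. The sheaf $\F'$ is determined by a section $s\in H^0(\G''(q))$ with finite zero scheme $W$. So $\F'$ is defined over the algebraic closure $\Bbbk'$ of $\Bbbk(s)$. By \eqref{eq:inverse}, the kernel $\K$ of $\F'|_H\to\I_{Z'}(-q)$ is the image of $\E(-1)|_H$ under $s\wedge$. Hence $\K=\I_{W^+}(q+c_1-1)$ for a finite scheme $W^+\supset W$.

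The sheaf $\F$ is in turn determined by the section $\sigma\in V\coloneqq H^0(\G'(p+1))$. Let $X\subset V$ be the set of sections whose class generates a submodule of $\T$ of length at most $z$. This is a closed cone defined over $\Bbbk'$, and it contains $\sigma$. The subspace
\[
V_0\coloneqq H^0(\K^{\vee\vee}(p+1))=H^0(\Oo_H(n-w))
\]
has codimension at most $N(p-q+1)$ in $V$. An element $g\in V_0$ generates the submodule $g\Oo_{W^+}$ of $\T$, which surjects onto $g\Oo_W$. Thus $X\cap V_0$ lies in the fibre $\Sigma_s$ of $\Sigma$ over $s$. Every component of the cone $X$ meets $V_0$, so
\[
\dim X\le N(p-q+1)+\dim\Sigma_s .
\]
Since $\Sigma$ is defined over $\Bbbk$, we have $\trdeg(\Bbbk'/\Bbbk)+\dim\Sigma_s\le\dim\Sigma$. Lemma \ref{lem:plane} now gives
\begin{align*}
\tau(\F)\le{}&\tau(\E)+3+N(p-q+1)+N(n-w)+N(q+c_1-c)+N(q+c+e)\\
&-(q+c)(q+c_1-c)+z+\tbinom e2 .
\end{align*}
Applying \eqref{eq:chern} to both reductions, we also find
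\[
\tfrac12c_3+z\le\tfrac12c_3(\E)+w+q(q+c_1)+\tfrac12(n-w)(p-q+1).
\]
We add these inequalities and use \eqref{eq:Phi}, noting that $p-q+1=m_\F+w$. The result is
\[
\tau(\F)+\tfrac12c_3\le\Phi_{n-w}(m_\F+w)+qe+2c^2+ce+e^2+\tau(\E)+\tfrac12c_3(\E)+O(w).
\]

Finally we compare with $D$. Since $n-m_\F=2q+2w+c_1-1$, we have
\[
\Phi_{n-w}(m_\F+w)=\Phi_n(m_\F)-3qw-\tfrac32w^2+O(w).
\]
Since $-w\le m_\F\le m$, we have $\Phi_n(m_\F)\le\Phi_n(m)+\frac34w^2+\frac12w$. Together with $|c|\le w$, these give
\begin{equation}\label{eq:final}
\tau(\F)-D\le-(3w-e)q+\tfrac54w^2+we+e^2+\tau(\E)+\tfrac12c_3(\E)+O(w),
\end{equation}
with an absolute implied constant.

By Theorems \ref{thm:rough} and \ref{thm:basic}(b), the quantity $\tau(\E)+\frac12c_3(\E)$ is bounded in terms of $w$, and it is at most $(\frac32+o(1))w^2$ as $w\to\infty$. We have $3-\sqrt2>1.58$ and $\frac{19}{4}+\sqrt2<6.2$. By \eqref{eq:e}, there is an absolute $w_0$ such that, for $w\ge w_0$, the right side of \eqref{eq:final} is at most $-1.58\,qw+6.2\,w^2$. This is negative because $w\le q/4$. For $1\le w<w_0$, the bound $e\le2w$ shows that the right side is at most $-q+O(1)$. This is negative for large $q$.
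\end{proof}

\section{The largest components}\label{sec:proof}

\subsection{Sheaves with at least \texorpdfstring{$D$}{D} moduli}

Put $\psi(t)\coloneqq(n-t)^2+2t^2$. For $0\le c_3\le n^2+2n$, the definitions \eqref{eq:mj} and \eqref{eq:bD} give
\begin{equation}\label{eq:psi}
D=\psi(b)+O(n)=\frac34n^2-\frac12c_3+\frac{3c_3^2}{4n^2}+O(n).
\end{equation}
The function $\psi$ decreases for $t\le n/3$, and its minimum is $\psi(n/3)=\frac23n^2$.

Let $[\F]\in\R(c_1,n,c_3)$ satisfy $\tau(\F)\ge D$. Among all planes, choose a quotient $\I_Z(-p)$ of $\F$ with $p$ as large as possible. Theorem \ref{thm:rough} and \eqref{eq:psi} show that $p\ge(\frac13-o(1))n$. For large $n$ we can therefore define $\F'$, $\E$, $q$, $r$ and $w$ as in Subsection \ref{sec:invariants}.

\begin{theorem}\label{thm:dichotomy}
There is an absolute constant $C_0$ such that, for $n\ge C_0$, every sheaf $\F$ as above satisfies one of the following:
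\begin{enumerate}
\item[(i)] $r\le C_0\sqrt n$ and $\tau(\F)\le D+C_0n$;
\item[(ii)] $w=0$ and $p,q\ge3$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:nonsplit}, alternative (ii) holds as soon as $q$ is large and $w\le q/4$. Lemmas \ref{lem:cost} and \ref{lem:red}(b) give
\begin{equation}\label{eq:first}
\tau(\F)\le\tau(\F')+p^2+q_+^2+O(n).
\end{equation}

Assume first that $r\le n/3$. Theorem \ref{thm:rough} gives $\tau(\F')\le1.1\,r^2+O(1)$. Since $b\le r$ by Lemma \ref{lem:invariants}(a), we obtain
\[
\psi(r)\le\psi(b)\le\tau(\F)+O(n)\le\psi(r)+q_+^2-0.9\,r^2+O(n).
\]
If $r$ exceeds a suitable absolute multiple of $\sqrt n$, this forces $q\ge0.8\,r$. Then $w\le q/4$, and (ii) holds. Otherwise $q_+^2\le r^2=O(n)$, and the same inequalities give $\tau(\F)\le\psi(b)+O(n)$. This is (i).

Now suppose that there is a sequence of such sheaves with $n\to\infty$ and $r>n/3$ for which (ii) fails. Passing to a subsequence, we may assume that $p/n\to\alpha$ and $q_+/n\to\beta$. Put $\omega=1-\alpha-\beta$. Then
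\[
\tfrac13\le\alpha\le\tfrac23,\qquad0\le\beta\le\alpha,\qquad\omega\ge0 .
\]
By Lemma \ref{lem:red} and the choice of $p$, every plane quotient of $\F'$ has order at most $\min\{p,r\}+O(1)$. Applying Theorem \ref{thm:rough} to $\F'$ in \eqref{eq:first}, we get
\[
\tfrac23\le\alpha^2+\beta^2+\tfrac12(1-\alpha)\bigl(1-\alpha+\min\{\alpha,1-\alpha\}\bigr).
\]
The right side is at most $\beta^2+\frac59$ if $\alpha\ge\frac12$, and at most $\beta^2+\frac12$ if $\alpha\le\frac12$. So $\beta\ge\frac13$ in the first case and $\beta>0.4$ in the second. In particular $q\to\infty$ and $w/n\to\omega$.

We now apply Lemma \ref{lem:cost} to both reductions. By Lemma \ref{lem:red}(b) and Theorem \ref{thm:rough}, both $\rho_H(\E)^2$ and $\tau(\E)$ are at most $w^2+o(n^2)$. Hence
\begin{equation}\label{eq:second}
\tfrac23\le\alpha^2+2\beta^2+2\omega^2=\alpha^2+2(1-\alpha)^2-4\beta\omega .
\end{equation}
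If $\alpha\ge\frac12$, then $\alpha^2+2(1-\alpha)^2\le\frac34$. Thus $\beta\omega\le\frac1{48}$, and so $\omega\le\frac3{16}\beta$.

If $\alpha\le\frac12$, we claim that $\omega<0.1$. Otherwise $(\alpha,\beta)$ lies in the triangle with vertices $(0.4,0.4)$, $(0.45,0.45)$ and $(0.5,0.4)$. The convex function $\alpha^2+2\beta^2+2\omega^2$ takes the values $0.56$, $0.6275$ and $0.59$ at these vertices, which contradicts \eqref{eq:second}.

In both cases $\omega<\beta/4$. So (ii) holds far enough along the sequence, a contradiction.
\end{proof}

\subsection{Proof of the Main Theorem, item (a)}

If $m\ge0$, apply Proposition \ref{prop:family} with $q=b$, $p=b+m-1$ and $j'=j$. If $m=-1$, apply Lemma \ref{lem:minusone}. In both cases $\R(c_1,n,c_3)$ is nonempty, of dimension at least $D-O(n)$.

For the upper bound, let $\F$ satisfy $\tau(\F)\ge D$. In case (i) of Theorem \ref{thm:dichotomy} we have $\tau(\F)\le D+C_0n$. In case (ii), Lemma \ref{lem:invariants} gives $0\le m_\F\le m$ and $[\F]\in\D(p,q,j')$. By Lemma \ref{lem:tau} and Proposition \ref{prop:family},
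\begin{equation}\label{eq:last}
\tau(\F)\le\dim\D(p,q,j')=\Phi_n(m_\F)-\tfrac12c_3\le D,
\end{equation}
and the last inequality is strict unless $m_\F=m$. Hence $\dim\R(c_1,n,c_3)=D+O(n)$, and \eqref{eq:psi} completes the proof. \qed

\subsection{Proof of the Main Theorem, items (b) and (c)}

Assume $n\le c_3\le n^2-Cn^{3/2}$. Then $m\ge0$ and $b\ge\frac12C\sqrt n$. For $C$ large enough, we have
\[
b>C_0\sqrt n,\qquad b\ge4,\qquad j<n\le\min\{b(b+c_1),\,N(b+c_1)-2\}.
\]
By Proposition \ref{prop:family}, the set $\D\coloneqq\D(b+m-1,b,j)$ has dimension $D$. Its closure has a unique component of this dimension, and that component is unirational.

Let $\F$ satisfy $\tau(\F)\ge D$. Since $r\ge b$, case (i) of Theorem \ref{thm:dichotomy} cannot occur. So \eqref{eq:last} holds, and it forces $\tau(\F)=D$ and $m_\F=m$. Thus $[\F]\in\D$. By Lemma \ref{lem:tau}, this proves item (b).

Any irreducible component of dimension $D$ is defined over $\Qb$, so it is the closure over $\Qb$ of a point $[\F]$ with $\tau(\F)=D$. It therefore lies in the closure of $\D$, and is the component found above. By construction, its generic sheaf contains $\Oo_{\P^3}(-1)\oplus\Oo_{\P^3}(c_1-1)$, and the quotient is an extension of $\I_Z(1-b-m)$ by $\Oo_H(-b)$. This proves item (c). \qed

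\medskip

Two questions remain open. One is to find the exact dimension for all $c_3>c_2^2-Cc_2^{3/2}$, where case (i) of Theorem \ref{thm:dichotomy} can occur. The other is to find the smallest constant $C$ for which items (b) and (c) hold.

\end{document}
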